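# Building complicated Maharam algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** We turn index models into Maharam algebras. For every regular uncountable $\lambda$ this gives, in ZFC, $2^\lambda$ Maharam algebras of type $\lambda$. None is embeddable in another, and none has a one-to-one endomorphism other than the identity.

## §0. Introduction

In [Sh:511, §2], following [Sh:136], Shelah uses index models to build large complete ccc Boolean algebras that are *monorigid*: the identity is their only one-to-one endomorphism. He also gets many of them, none embeddable in another. We show that such algebras exist in a much narrower class, next to the measure algebras.

A *submeasure* is a monotone subadditive function $\nu$ with $\nu(0)=0$. It is *exhaustive* if it tends to $0$ along every disjoint sequence. A *Maharam algebra* is a complete Boolean algebra with a strictly positive submeasure such that $a_n\downarrow0$ implies $\nu(a_n)\to0$. Its *type* is the least size of a set that completely generates it.

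Maharam algebras are ccc and weakly distributive, and consistently they are the only complete algebras with both properties ([BJP], [Ve]). Measure algebras have a full structure theory: by [Ma], an atomless one is a countable product of homogeneous ones, and there is one homogeneous algebra of each infinite type. Talagrand [Ta] found a Maharam algebra that is not a measure algebra. Perović and Veličković [PV] found uncountably many separable ones. Our main result is a non-structure theorem.

**Theorem 0.1.** *Let $\lambda$ be regular and uncountable. There are Maharam algebras $\mathbf B_A$, for $A\subseteq\lambda$, such that:*

(a) *Every non-zero principal ideal of $\mathbf B_A$ has type $\lambda$ and cardinality $\lambda^{\aleph_0}$.*

(b) *If $a\ne0$ and $f:\mathbf B_A{\restriction}a\to\mathbf B_{A'}{\restriction}b$ is a one-to-one homomorphism, then $A=A'$, $a\le b$, and $f(c)\wedge a=c$ for all $c\le a$. In particular each $\mathbf B_A$ is monorigid.*

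(c) *If $b\neq 0$ and $h:\mathbf B_A{\restriction}a\to\mathbf B_{A'}{\restriction}b$ is a complete homomorphism, then $A=A'$, $b\le a$, and $h(c)=c\wedge b$.*

No continuity is assumed in (b). The number $2^\lambda$ is maximal, since a Maharam algebra of type $\lambda$ is determined by a submeasure on a subalgebra of size $\lambda$.

Here is the idea. Talagrand's submeasure is assembled from countably many levels. By switching levels on or off along a family of generators, we can attach a label to the family. This gives only $2^{\aleph_0}$ labels, while $\lambda$ is arbitrary. So we use *generic* reals as labels. The generators are grouped into reals $v_\alpha$, and each edge $(\alpha,\beta)$ of an index model gets a family of generators labelled by $(v_\alpha,v_\beta)$. An embedding must send labels to labels, so it induces a homomorphism of index models.

There are two obstacles.

(A) Our coordinates have order type $\lambda$, so infinitely many assignments lie below a given cut. Talagrand's proof of exhaustivity sums over finitely many. We add "gluing" levels to replace that sum.

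(B) A discontinuous embedding need not send small sets to small sets. We use only that a union of small sets with small total submeasure has non-zero complement.

In §1 we construct the submeasure, and in §2 we study the sets that detect labels. In §3 we build the algebras and prove 0.1.

Several ideas are borrowed. Thin sets and the selection of disjoint intervals are due to Roberts [Ro]. Measuring holes by a submeasure is due to Farah [Fa]. The weights, the downward induction on levels and the ultrafilter limit are Talagrand's [Ta]. Products of two Maharam algebras are studied in [FV]. Jech and Shelah [JS] obtained rigidity, without the ccc, by using different growth rates in different places. Our index models are those of Vopěnka, Pultr and Hedrlín [VPH], with a unary predicate added. The proofs below use only the standard facts in 0.3.

**Notation 0.2.** 1) Intervals may be empty. For $Y\subseteq 2^I$ and $x$ defined on an initial segment of $I$, let $Y_x=\{y:x^\frown y\in Y\}$.

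2) We identify a set with its preimage in a larger product. A *support* of $Y$ is a set of coordinates on which $Y$ depends.

3) We write $[u=i]$ for $\{z:z(u)=i\}$, and put $+Y=Y$, with $-Y$ the complement.

4) A homomorphism $\mathbf B{\restriction}a\to\mathbf B'{\restriction}b$ sends $a$ to $b$.

**Fact 0.3** (see [Fr, §393], [Ta, §7]). 1) If $\nu$ is a strictly positive exhaustive submeasure on a Boolean algebra, then the completion in the metric $\nu(a\triangle b)$ is a Maharam algebra.

2) In a Maharam algebra, $\nu$ is countably subadditive, monotone sequences converge in the metric, and the closure of a subalgebra is a complete subalgebra.

3) If the algebra in (1) is the clopen algebra of $2^\delta$, then by the Loomis–Sikorski theorem its inclusion in the completion extends uniquely to a $\sigma$-homomorphism on the Baire sets. So $\nu$ is defined on Baire sets, and $\nu(D_n)\to0$ whenever each point lies in only finitely many $D_n$.

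## §1. Submeasures with structure

### §1(A). The frame

**Definition 1.1.** Let $\varepsilon_k=2^{-k-4}$ and $N_0=1$. By induction on $k\ge1$, put
$$G_k=\prod_{1\le j<k}2Q_j,\qquad K_k=2^{k+6}G_kN_{k-1}^2,\qquad Q_k=K_k^2 .$$
Choose $p_k>0$ so small that $(2Q_k)^{p_k}\le1+\varepsilon_{k+1}$ and $2^{1/p_k}\ge Q_k^3$. For real $r>0$ let
$$w_k(r)=\max\{16r^{-p_k},\,1/K_k\},$$
and choose a positive integer $N_k$ with $w_k(N_k)=1/K_k$.

The *level* $k$ is called *thin*, *gluing* or *special* when $k\equiv1$, $2$ or $0\pmod 3$, respectively. Assign a string $t_k\in2^{<\omega}$ to each special $k$, using every string infinitely often.

These choices give:

$(*)_1$ $w_k(r/c)\le(1+\varepsilon_{k+1})w_k(r)$ for $1\le c\le2Q_k$.

$(*)_2$ If $w_k(r)<8$, then $r>Q_k^3$ and $2Q_k/r\le\varepsilon_{k+1}w_k(r)$.

$(*)_3$ $Q_{k+1}>\max\{Q_k,3N_k\}$, $\ 3/Q_k<1/K_k$, $\ G_k/K_k<1/N_{k-1}$, and $\prod_{k\ge1}(1+\varepsilon_k)<1.07$.

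**Definition 1.2.** A *frame* is an infinite ordinal $\Lambda$ together with, for each $t\in2^{<\omega}$, a family of pairwise disjoint subsets of $\Lambda$. These are called *$t$-colonies*.

Fix a frame. Until 1.7 also fix a finite $F\subseteq\Lambda$; intervals are intervals of $F$.

**Definition 1.3.** By downward induction on $k$ we define the *basic sets* of level $k$ and submeasures $\varphi_k^I$ on the subsets of $2^I$, for all intervals $I$. There are no basic sets of level $>|F|$. For $k\le|F|$, a set $X\subseteq2^I$ is basic of level $k$, with *parameter* $r$ and *weight* $w_k(r)$, in the following cases.

(A) The level $k$ is thin, and there are at least $r$ disjoint non-empty intervals $J\subseteq I$ with this property: for each $x\in2^{I_{<J}}$, the *hole*
$$\{y\in2^J:\text{no member of }X\text{ extends }x^\frown y\}$$
has $\varphi_{k+1}^J$-value $>1$. Here $I_{<J}$ is the part of $I$ below $J$.

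(B) The level $k$ is gluing, and there is a *cut* $I=I'\cup I''$, $I'<I''$, such that $\varphi^{I''}_{k+1}(X_x)\le1/r$ for all $x\in2^{I'}$.

(C) The level $k$ is special, and $X=\{z:\sigma\subseteq z\}$, where $\operatorname{dom}\sigma$ has at least $r$ elements and lies in one $t_k$-colony.

Let $\varphi_k^I(Y)$ be the minimum of $8$ and the infimum of the total weights of finite covers of $Y$ by basic sets of levels $\ge k$.

**Observation 1.4.** 1) $\varphi_k^I\le\varphi_{k+1}^I$, with equality at $Y$ if $\varphi_k^I(Y)<1/K_k$.

2) $\varphi_k^I$ is invariant under flipping any coordinate.

3) If $J\subseteq I$ and $Y\subseteq2^J$, then $\varphi_k^I(Y)\le\varphi_k^J(Y)$.

*Proof.* Part (1) holds because sets of level $k$ have weight at least $1/K_k$. Parts (2) and (3) follow by downward induction, since flips and preimages of basic sets are basic with the same parameter. ∎

**Definition 1.5.** Let $I$ be partitioned into intervals $I_1<\dots<I_q$, and write $I_{\le i}=I_1\cup\dots\cup I_i$. A *decomposition* of $Y\subseteq2^I$ is a sequence of sets $Y_i\subseteq2^{I_{\le i}}$ covering $Y$. Its *load* on $I_i$ is
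$$\|Y_i\|_k=\max\{\varphi_k^{I_i}((Y_i)_x):x\in2^{I_{<i}}\}.$$

To find a point outside $Y$, it suffices to choose its restrictions to $I_1,I_2,\dots$ in turn, each outside the current section of $Y_i$.

**Claim 1.6.** *If $q\le Q_k$ and $\varphi_k^I(Y)<a\le8$, then $Y$ has a decomposition such that:*

(a) $\sum_i\|Y_i\|_k<(1+\varepsilon_k)a$;

(b) $\varphi_k^{I_{\le i}}(Y_1\cup\dots\cup Y_i)<(1+\varepsilon_k)a$ *for every $i$.*

*Proof.* We use downward induction on $k$. For $k>|F|$ the set $Y$ is empty. Otherwise fix a cover of weight $<a$. Decompositions can be united term by term. So it suffices to decompose one member $X$ of the cover, of level $j\ge k$, parameter $r$ and weight $w$, with both quantities at most $(1+\varepsilon_k)w$.

*Case 1: $j$ is thin.* At most $q-1$ witnessing intervals meet more than one piece. As $r>Q_j^3$, some $I_i$ contains at least $r/(2Q_j)$ of them. Let $X_i$ be the projection of $X$ to $2^{I_{\le i}}$, and let the other terms be empty. Then $X_i$ and its sections on $I_i$ are basic with parameter $r/(2Q_j)$. Apply $(*)_1$ and 1.4(3).

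*Case 2: $j$ is special.* Argue in the same way, restricting $\sigma$ to a piece that contains at least $r/q$ points of its domain.

*Case 3: $j$ is gluing.* Let $I'<I''$ be the cut, and let $i_0$ be least with $I'\subseteq I_{\le i_0}$. By the induction hypothesis at $j+1$, decompose each $X_x$, $x\in 2^{I'}$, along the pieces $I_i\cap I''$, $i\ge i_0$, with both quantities below $2/r$. Put these together over all $x$ to get $X_i$, and let $X_i=\emptyset$ for $i<i_0$.

Each union $X_1\cup\dots\cup X_i$ with $i\geq i_0$ is basic of level $j$ with parameter $r/2$. This gives (b). The sections of $X_{i_0}$ on $I_{i_0}$ are basic with that parameter too, and each later load is at most $2/r$. By $(*)_1$ and $(*)_2$ the loads add up to at most
$$(1+\varepsilon_{j+1})w+2Q_j/r\le(1+\varepsilon_j)w\le (1+\varepsilon_k)w .\qquad∎$$

Let $c_k=7/\prod_{j\ge k}(1+\varepsilon_j)$, so that $6<c_k<7$.

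**Claim 1.7.** 1) *$\varphi_k^I(2^I)\ge c_k$ for every interval $I$.*

2) *If $\varphi_k^I(Y)<a\le c_k$, then $I$ has a partition into at most $Q_k$ intervals with the following property. For each piece $J$ there are $x\in2^{I_{<J}}$ and $Y'\subseteq2^J$ such that $\varphi_{k+1}^J(Y')<(1+\varepsilon_k)a$, and $x^\frown y$ extends to a point outside $Y$ for every $y\in2^J\setminus Y'$.*

*Proof.* Both parts are trivial for $k>|F|$. Assume (1) for $k+1$. Since $(1+\varepsilon_k)a\le c_{k+1}$, the set $Y'$ in (2) is not all of $2^J$. So (2) implies (1) for $k$, and it remains to prove (2).

Fix a cover of $Y$ of weight $<a$. Let $X^1,\dots,X^m$ be its members of level $k$, and let $a'$ be their total weight. Then $m<7K_k$. The union $Z$ of the other members has $\varphi_{k+1}^I(Z)<a-a'$.

*Case 1: $k$ is gluing.* Partition $I$ at the $m$ cuts. Apply 1.6 at level $k+1$ to $Z$, and to the sections of each $X^j$ at its cut. If $X^j$ has parameter $r$, it contributes less than $2/r\le\varepsilon_{k+1}w_k(r)$ to each load. So $Y$ has a decomposition whose $\varphi_{k+1}$-loads are all less than $(1+\varepsilon_k)a\le c_{k+1}$.

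By (1) for $k+1$, we can avoid the decomposition in every piece. Let $x$ be obtained by doing so below $J$, and let $Y'$ be the resulting section on $J$.

*Case 2: $k$ is thin or special.* A special set also has holes as in 1.3(A), on the singletons of $\operatorname{dom}\sigma$, by 1.4(2) and (1) for $k+1$. So each $X^j$ has more than $Q_k^3\ge9m$ witnessing intervals.

We can select nine intervals for each $X^j$, all $9m$ of them pairwise disjoint. [Why? Take the set whose ninth interval ends first and keep its first nine. Delete the first nine intervals of every other set, and repeat.]

The selected intervals generate a partition of $I$ into at most $18m+1\le Q_k$ pieces. Decompose $Z$ by 1.6 at level $k+1$. The loads add up to less than $(1+\varepsilon_k)a<8$, so at most seven are $\ge1$.

Given $J$, choose for each $X^j$ one of its nine intervals $W_j\ne J$ with load $<1$. Now choose a point piece by piece. On $W_j$, enter the hole of $X^j$ while avoiding the decomposition of $Z$; this is possible because the hole has value $>1$. On the other pieces just avoid the decomposition. As in Case 1, this gives $x$ and $Y'$. ∎

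### §1(B). Exhaustivity

**Definition 1.8.** Fix an ultrafilter $\mathcal U$ on $[\Lambda]^{<\omega}$ that contains $\{F:u\in F\}$ for every $u\in\Lambda$. For clopen $Y\subseteq2^\Lambda$ depending on coordinates $\ge\beta$, let
$$\nu_k^\beta(Y)=\lim_{F\to\mathcal U}\varphi_k^{F\setminus\beta}(Y),\qquad \nu=\nu_1^0 .$$

A clopen set has only finitely many sections at any cut. So finitely many strict inequalities about its sections transfer to $\mathcal U$-most $F$.

**Claim 1.9.** 1) *We have $\nu\le\nu_k^\beta\le\nu_{k+1}^\beta$, and the last two agree where $\nu_k^\beta<1/K_k$. All are invariant under flips and give $2^\Lambda$ value at least $6$. Hence a cylinder on $n$ coordinates has value at least $6\cdot2^{-n}$.*

2) *If $\beta\le\gamma$ and $\nu_k^\beta(Y)<a\le4$, then*
$$\nu_k^\beta\big(\{x\in2^{[\beta,\gamma)}:\nu_k^\gamma(Y_x)>2a\}\big)\le2a .$$

3) *If $k$ is gluing and $\nu_{k+1}^\gamma(Y_x)<1/N_k$ for all $x\in2^\gamma$, then $\nu(Y)\le1/K_k$.*

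4) *Let $k$ be thin and $\beta_0<\dots<\beta_{N_k}$. For $l<N_k$ let $H_l$ be clopen and depend on coordinates $<\beta_{l+1}$, with $\nu_{k+1}^{\beta_l}((H_l)_x)>1$ for all $x\in2^{\beta_l}$. Then $\nu(-\bigcup_lH_l)\le1/K_k$.*

*Proof.* Part (1) follows from 1.4 and 1.7(1). For (2), apply 1.6 with two pieces divided at $\gamma$. For $\mathcal U$-most $F$ the displayed set is contained in $Y_1$. In (3) and (4), the set in question is basic with parameter $N_k$ for $\mathcal U$-most $F$, using 1.4(3) for (4). ∎

**Claim 1.10.** *Let $\beta<\delta\le\Lambda$ with $\delta$ a limit ordinal. Let $U_0\subseteq U_1\subseteq\cdots$ be clopen sets depending on coordinates in $[\beta,\delta)$, with $\nu_k^\beta(U_q)\le1$ for all $q$. Then for all sufficiently large $\gamma<\delta$ and all $q$,*
$$\nu_k^\beta\big(\{x\in2^{[\beta,\gamma)}:\nu_k^\gamma((U_q)_x)>3/Q_k\}\big)\le2 .$$

*Proof.* Suppose not, and write $Q=Q_k$. Choose $\beta<\gamma_1<\dots<\gamma_{Q-1}<\delta$, and $q_i$ for $1\le i\le Q-2$, so that:

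- $U_{q_i}$ depends on coordinates $<\gamma_{i+1}$;
- the displayed set $P_i$ for $(\gamma_i,q_i)$ has value $>2$.

Let $q=\max_iq_i$. Take $F$ for which these strict inequalities, those defining the $P_i$, and $\varphi_k^{F\setminus\beta}(U_q)<3/2$ all hold. Decompose $U_q$ by 1.6 along the $Q$ pieces determined by the $\gamma_i$. Both quantities in 1.6 are less than $2$. So some piece $F\cap[\gamma_i,\gamma_{i+1})$ has load less than $2/(Q-2)\le3/Q$.

By 1.6(b) and 1.4(3), some $x\in P_i$ avoids all the earlier terms. On the piece $F\cap[\gamma_i,\gamma_{i+1})$, the section $(U_{q_i})_x$ has value $>3/Q$. So it has a point that avoids the current term. By 1.7(1) we can avoid the later terms too. The resulting point is in $U_{q_i}\subseteq U_q$ but outside the decomposition, a contradiction. ∎

**Theorem 1.11.** *The submeasure $\nu$ is exhaustive.*

*Proof.* We show by induction on $\delta\le\Lambda$ that $\nu$ is exhaustive on the clopen sets depending on coordinates $<\delta$. At a successor, consider the two sections at the last coordinate. The cases $\delta=0$ and $\operatorname{cf}\delta>\omega$ are immediate.

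So let $\operatorname{cf}\delta=\omega$. By the induction hypothesis and 0.3(3), $\nu$ is defined on the Baire sets with support bounded below $\delta$. Let $\langle E_i\rangle$ be a disjoint sequence of clopen sets depending on coordinates $<\delta$, and put $U_q=\bigcup_{i\le q}E_i$. Fix a gluing level $k$.

$\boxplus$ *For every $\beta<\delta$ there is a clopen $H$, depending on coordinates $<\delta$, such that $\nu_k^\beta(H_x)>1$ for all $x\in2^\beta$ and $\limsup_i\nu(E_i\cap H)\le2/K_k$.*

Granting $\boxplus$, apply it $N_{k-1}$ times, each time with $\beta$ above the supports obtained so far. Then 1.9(4) at the thin level $k-1$ gives
$$\limsup_i\nu(E_i)\le\frac1{K_{k-1}}+\frac{2N_{k-1}}{K_k}.$$
The right side tends to $0$ as $k\to\infty$. So it remains to prove $\boxplus$.

For $\beta<\gamma<\gamma'<\delta$ define clopen sets, increasing in $q$:
$$\begin{aligned}
B_q^0&=\{z:\nu_k^\beta((U_q)_{z\restriction\beta})>1\},\\
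B_q^1&=\{z:\nu_k^\gamma((U_q)_{z\restriction\gamma})>3/Q_k\},&
D_q^1&=\{z:\nu_k^\beta((B_q^1)_{z\restriction\beta})>2\},\\
B_q^2&=\{z:\nu_{k+1}^{\gamma'}((U_q)_{z\restriction\gamma'})>3/Q_{k+1}\},&
D_q^2&=\{z:\nu_{k+1}^\gamma((B_q^2)_{z\restriction\gamma})>2\}.
\end{aligned}$$
Let $B^j$ and $D^j$ be the unions over $q$, and put $\eta=1/(5K_k)$. We choose $\gamma$, $\gamma'$ and $q$ in turn.

The set $D^1\setminus B^0$ depends on coordinates $<\beta$. By 1.10, each point is outside it for all large $\gamma$. Letting $\gamma$ run through a cofinal $\omega$-sequence, we can fix $\gamma$ with $\nu(D^1\setminus B^0)<\eta$.

If $z\notin B^1$, then $\nu_k^\gamma((U_q)_{z\restriction\gamma})<1/K_k$ for all $q$. By 1.9(1), the same holds for $\nu_{k+1}^\gamma$. So 1.10 at level $k+1$ lets us fix $\gamma'$ with $\nu(D^2\setminus B^1)<\eta$.

Finally fix $q$ with $\nu(B^j\setminus B_q^j)<\eta$ for $j=0,1,2$. Put
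$$H=(B_q^0\cap U_q)\ \cup\ -\big(B_q^0\cup(B_q^1\setminus D_q^1)\cup(B_q^2\setminus D_q^2)\big).$$

*The sections of $H$ are large.* Let $x\in2^\beta$. If $x\in B_q^0$, then $H_x=(U_q)_x$ has value $>1$. Otherwise, the set of $y\in2^{[\beta,\gamma)}$ with $x^\frown y\notin B_q^1\setminus D_q^1$ has $\nu_k^\beta$-value at least $6-2$. For each such $y$ we likewise have $\nu_k^\gamma(H_{x^\frown y})\ge6-2$. By 1.9(2), $\nu_k^\beta(H_x)\ge3/2$.

*The sets $E_i\cap H$ are small.* Let
$$W=(D^1\setminus B^0)\cup(D^2\setminus B^1)\cup\bigcup_{j\le2}(B^j\setminus B_q^j),$$
so $\nu(W)<5\eta$. Suppose $i>q$ and $z\in(E_i\cap H)\setminus W$. Then $z\notin U_q$, so $z\notin B_q^0$. Successively, $z$ is outside each of
$$B^0,\quad D^1,\quad B_q^1,\quad B^1,\quad D^2,\quad B_q^2,\quad B^2 .$$
Hence $E_i\cap H\subseteq W\cup(E_i\setminus B_i^2)$. The sections of $E_i\setminus B_i^2$ at $\gamma'$ have $\nu_{k+1}^{\gamma'}$-value at most $3/Q_{k+1}<1/N_k$. By 1.9(3), $\nu(E_i\cap H)\le5\eta+1/K_k=2/K_k$. ∎

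**Conclusion 1.12.** The completion $\widehat{\mathbf B}$ of the clopen algebra of $2^\Lambda$ under $\nu$ is a Maharam algebra. Flips of finitely many coordinates extend to automorphisms of it.

## §2. Tests

**Definition 2.1.** 1) For special $k$, let $L_k=G_kN_k$. The *test* of a sequence $\langle Y_l:l<L_k\rangle$ is
$$T_k\langle Y_l\rangle=\bigvee_{g<G_k}\ \bigwedge_{l<N_k}Y_{gN_k+l}.$$

2) A coordinate $u$ is *decisive* for a clopen set $Y$ if $\nu(Y\cap[u=i])<1/2$ for some $i<2$.

If $\nu(Y)\ge1$, then by flip invariance every decisive coordinate lies in every support of $Y$.

A test of coordinates from one $t_k$-colony is small. The next lemma says that a test can be small only for a reason of this kind.

**Lemma 2.2.** *Let $k$ be special and $\beta_0<\dots<\beta_{L_k}$. Let $Y_l$ be clopen, depending on coordinates in $[\beta_l,\beta_{l+1})$, with $\nu(Y_l)\ge1$. Suppose that each $t_k$-colony contains a decisive coordinate of $Y_l$ for at most one $l$. Then $\nu(T_k\langle Y_l\rangle)\ge1/5$.*

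*Proof.* Suppose not. Choose $F$ of size at least $k$, containing the supports and the $\beta_l$, such that
$$\varphi_1^F(T_k\langle Y_l\rangle)<1/5,\qquad\varphi_1^F(Y_l)>4/5,\qquad\varphi_1^F(Y_l\cap[u=i])>2/5 .$$
The last inequality is required for all $u\in F$ not decisive for $Y_l$. For $u$ outside the support it follows from the second one, by flip invariance.

Call the intervals $F\cap[\beta_l,\beta_{l+1})$ *blocks*. They form $G_k$ consecutive *groups* of $N_k$ blocks. The *pattern* of a group is the intersection of its sets $Y_l$.

*Step 1: removing the levels below $k$.* We claim that for each $j\le k$ some interval $I$ contains at least $\prod_{j\le i<k}2Q_i$ groups, the union of whose patterns has $\varphi_j^I$-value less than $\frac15\prod_{1\le i<j}(1+\varepsilon_i)$.

For $j=1$ take $I=F$. Given $I$ for $j<k$, apply 1.7(2) to that union. The partition cuts fewer than $Q_j$ groups, so some piece $J$ contains at least $\prod_{j<i<k}2Q_i$ of them. Their patterns depend only on $J$, so they are contained in the set $Y'$ of 1.7(2). Thus $J$ works for $j+1$.

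For $j=k$ we get an interval $I$ containing a group whose pattern $P$ has $\varphi_k^I(P)<1/4$. Enlarge the first and last blocks of this group so that its blocks partition $I$.

*Step 2: level $k$.* Fix a cover of $P$ of weight $<1/4$. Decompose the union of its members of level $>k$ along the $N_k\le Q_{k+1}$ blocks, by 1.6.

Fewer than $K_k$ members have level $k$, and each is a cylinder given by some $\sigma$. Call such a member *local* if one block contains at least a $1/Q_k$ fraction of $\operatorname{dom}\sigma$. Replace each local member by the cylinder on that block. By $(*)_1$, the local members and the members of higher level together have a decomposition with all $\varphi_k$-loads less than $(1+\varepsilon_{k+1})/4<2/5$.

The domain of a non-local member meets more than $Q_k$ blocks. Its colony contains a decisive coordinate for at most one $Y_l$. So we can assign distinct blocks to the non-local members, together with a coordinate $u\in\operatorname{dom}\sigma$ in each assigned block that is not decisive for the corresponding $Y_l$.

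Now choose a point block by block. In the block of $Y_l$, take a point of $Y_l$ that avoids the decomposition. If that block is assigned, also require the value $1-\sigma(u)$ at $u$. This is possible because the required set has value $>2/5$, by 1.4. We obtain a point of $P$ outside the cover, a contradiction. ∎

**Claim 2.3.** *Let $\beta_0<\beta_1<\cdots$. Let $P_j$ and $Z_j$ be clopen sets depending on coordinates $<\beta_j$ and $<\beta_{j+1}$, respectively. Suppose $\nu((Z_j)_x)\ge1/5$ for all $x\in2^{\beta_j}$ in $P_j$. If $d\in\widehat{\mathbf B}$ and $\nu(d\wedge Z_j)\to0$, then $\nu(d\wedge P_j)\to0$.*

*Proof.* It suffices to get the conclusion along a subsequence of any given subsequence. So assume $\sum_j\nu(d\wedge Z_j)<\infty$. Then $d\le d^*:=\bigvee_n\bigwedge_{j\ge n}-Z_j$, and $\nu(d^*\wedge Z_j)\to0$.

Let $0<\eta<1/20$. Choose a clopen $D$, depending on coordinates $<\sup_j\beta_j$, with $\nu(D\triangle d^*)<\eta$. For large $j$, the set $D$ depends on coordinates $<\beta_j$ and $\nu(D\cap Z_j)<2\eta$. The sections of $D\cap Z_j$ over $D\cap P_j$ have value greater than $4\eta$. So 1.9(2) gives $\nu(D\cap P_j)\le4\eta$, whence $\nu(d\wedge P_j)\le5\eta$. ∎

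## §3. Applications to Boolean algebras

Fix a regular uncountable $\lambda$. An *index model* is a structure $M=(\lambda,R_i)_{i<\omega}$ with binary relations, in which every $\alpha<\lambda$ occurs in some related pair. Its *edges* are the triples $e=(i,\alpha,\beta)$ with $\alpha R_i\beta$.

**Construction 3.1.** 1) For each edge $e=(i,\alpha,\beta)$ and each $n<\omega$, choose a set $C_{e,n}\subseteq\lambda$ of size $\lambda$ lying above $\omega\cdot(\max\{\alpha,\beta\}+1)$. Choose these sets pairwise disjoint, and let $C_e=\bigcup_nC_{e,n}$.

2) The coordinates are the pairs $(\xi,s)$ with $\xi<\lambda$, where $s\in2^n$ if $\xi\in C_{e,n}$, and $s=\emptyset$ if $\xi$ is in no $C_e$. The coordinates with first entry $\xi$ form the *cluster* of $\xi$. The lexicographic order has type $\lambda$, and we identify the set of coordinates with $\Lambda=\lambda$.

3) The $t$-colonies are the sets $\{(\xi,s):\xi\in C_e,\ t\subseteq s\}$, one for each edge $e$. This defines a frame, and hence $\nu$ and $\widehat{\mathbf B}(M)$.

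4) By recursion on $\xi$ define continuous functions $\mathbf z_\xi:2^\Lambda\to2$, and with them reals $v_\alpha$ and $r_e$, as follows:
$$v_\alpha(n)=\mathbf z_{\omega\alpha+n},\qquad r_{(i,\alpha,\beta)}=0^i1^\frown\langle v_\alpha(0),v_\beta(0),v_\alpha(1),v_\beta(1),\dots\rangle,$$
$$\mathbf z_\xi(x)=\begin{cases}x(\xi,\,r_e(x){\restriction}n)&\text{if }\xi\in C_{e,n},\\x(\xi,\emptyset)&\text{if }\xi\text{ is in no }C_e.\end{cases}$$
The recursion is well founded by the position of $C_e$.

5) Identify $\mathbf z_\xi$ with the clopen set $\{\mathbf z_\xi=1\}$. Let $\mathbf B_0(M)$ be the algebra generated by these sets, and let $\mathbf B(M)$ be its closure in $\widehat{\mathbf B}(M)$. This is a Maharam algebra. For a finite string $s$, the set $[s\subset r_e]$ belongs to $\mathbf B_0(M)$.

Call a set $S$ of coordinates *closed* if, whenever $(\xi,s)\in S$ and $\xi\in C_{e,n}$, it contains the least support of $r_e{\restriction}n$. That support is finite and lies below $(\xi,s)$. So every finite set is contained in a finite closed set.

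**Claim 3.2.** 1) *If $\xi\in C_{e,n}$ and $r_e(x){\restriction}n\ne s$, then flipping $x$ at $(\xi,s)$ changes no $\mathbf z_\zeta(x)$.*

2) *For $\alpha<\beta$, the Baire set $\{v_\alpha=v_\beta\}$ is null.*

3) *Let $k$ be special. Let $\xi_l$, for $l<L_k$, be distinct members of $\bigcup_{n\ge|t_k|}C_{e,n}$. Then for either sign,*
$$\nu\big([t_k\subset r_e]\cap T_k\langle\pm\mathbf z_{\xi_l}\rangle\big)\le1/K_{k-1}.$$

4) *Every non-zero principal ideal of $\mathbf B(M)$ has type $\lambda$ and cardinality $\lambda^{\aleph_0}$.*

*Proof.* 1) Use induction on $\zeta$.

2) Let $H_l=\{v_\alpha(l)\ne v_\beta(l)\}$. Its sections at the beginning of the cluster of $\omega\beta+l$ have the form $[u=i]$, so they have value at least $3$. Apply 1.9(4) at arbitrarily large thin levels.

3) Cut at the beginning of the cluster of $\min C_e$. The coordinates below the cut determine $r_e$. So each non-empty section is a union of $G_k$ cylinders, each on $N_k$ coordinates of the $t_k$-colony of $e$. Its value at level $k$ is at most $G_k/K_k<1/N_{k-1}$. Apply 1.9(3) at level $k-1$.

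4) Let $b\ne0$, and take fewer than $\lambda$ further elements. All of these lie in the complete subalgebra of $\widehat{\mathbf B}(M)$ generated by the coordinates below some $\beta<\lambda$. Choose $\xi$ whose cluster is above $\beta$. Flipping that whole cluster fixes this subalgebra and complements $\mathbf z_\xi$. Hence $b\wedge\mathbf z_\xi$ is not in the subalgebra, and the type is $\lambda$.

The cardinality is at most $\lambda^{\aleph_0}$, since $\mathbf B_0(M)$ is metrically dense. Equality holds because $|\mathbf B|^{\aleph_0}=|\mathbf B|$ for every infinite complete Boolean algebra. ∎

The next lemma shows that labels go to labels.

**Lemma 3.3.** *Let $M,M'$ be index models, and let $h:\mathbf B(M)\to\mathbf B(M'){\restriction}b$ be any homomorphism. For an edge $e$ of $M$ and edges $e'$ of $M'$, put*
$$A_{n,e'}=\bigvee_{s\in2^n}\big(h[s\subset r_e]\wedge[s\subset r_{e'}]\big),\qquad b_e=\bigvee_{e'}\bigwedge_nA_{n,e'} .$$
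*Then for every $\theta>0$ there is $c\in\mathbf B(M)$ with $\nu(c)<\theta$ and $h(-c)\le b_e$.*

*Proof.* We write $\nu$ for both submeasures. Note that $A_{n,e'}$ decreases with $n$.

*Stage A: preparing $C_{e,n}$.* Fix $n$. For each $s\in2^n$ choose a special level $k_s$ with $t_{k_s}=s$ and $1/K_{k_s-1}<\theta\,4^{-n-2}$. Let $L=\max_sL_{k_s}$ and $\eta_n=2^{-n}/(2^n+L)$.

Choose members of $\mathbf B_0(M')$ as follows:

- $B_s$ within $\eta_n$ of $h[s\subset r_e]$, for $s\in2^n$;
- $Y_\xi$ within $\eta_n$ of $h(\mathbf z_\xi)$, for $\xi\in C_{e,n}$.

Let $S_\xi$ be a finite closed set that supports $Y_\xi$ and all the $B_s$. By the $\Delta$-system lemma and counting, there is $C_n\subseteq C_{e,n}$ of size $\lambda$ on which the following hold.

(i) The sets $S_\xi$ form a $\Delta$-system with root $S^n$. Their *tails* $S_\xi\setminus S^n$ have a common size and lie above $S^n$.

(ii) The finite sets of edges whose $\emptyset$-colonies meet the tails form a $\Delta$-system with root $E_n$.

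(iii) For each $p$, the second entry of the $p$th coordinate of the tail does not depend on $\xi$. Nor does the edge of $E_n$, if any, whose $\emptyset$-colony contains that coordinate.

(iv) For each $x\in2^{S^n}$ and each sign, the truth of $\nu(\pm(Y_\xi)_x)\ge1$ does not depend on $\xi$. Nor does the set of positions in the tail that are decisive for $\pm(Y_\xi)_x$.

Here $(Y_\xi)_x$ is obtained by fixing the coordinates of $S^n$ according to $x$. Since the tails are disjoint and $\lambda$ is regular, we can always pick members of $C_n$ whose tails lie in successive intervals above any given ordinal.

Say that $x\in2^{S^n}$ is *tied to* $e'\in E_n$ if:

- for $\xi\in C_n$, we have $\nu((Y_\xi)_x)\ge1$, and $(Y_\xi)_x$ has exactly one decisive coordinate, which lies in the $\emptyset$-colony of $e'$;
- the cylinder of $x$ is contained in $B_s\cap[s\subset r_{e'}]$ for some $s\in2^n$.

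Let $P_{n,e'}$ be the clopen set of points whose restriction to $S^n$ is tied to $e'$. It is empty if $e'\notin E_n$. By the second clause,
$$\nu(P_{n,e'}\setminus A_{n,e'})\le2^{-n}.\tag{1}$$

*Stage B: the first round of tests.* Choose $\beta_0<\beta_1<\cdots<\lambda$ with $S^n\subseteq\beta_n$. For each $n$, choose $\xi_0,\dots,\xi_{L-1}\in C_n$ whose tails lie in successive subintervals of $[\beta_n,\beta_{n+1})$; these choices are made together, by recursion. Put
$$c_n=\bigvee_{s,\pm}\big([s\subset r_e]\wedge T_{k_s}\langle\pm\mathbf z_{\xi_l}\rangle\big),\qquad Z_n=\bigcup_{s,\pm}\big(B_s\cap T_{k_s}\langle\pm Y_{\xi_l}\rangle\big),$$
$$P_n=\bigcup_sB_s\setminus\bigcup_{e'}P_{n,e'} ,$$
where $s$ ranges over $2^n$. By 3.2(3), $\sum_n\nu(c_n)\le\theta/4$. By the choice of $\eta_n$, $\nu(Z_n\triangle h(c_n))\le2^{-n}$.

We claim that $\nu((Z_n)_x)\ge1/5$ for all $x\in2^{\beta_n}$ in $P_n$.

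[Why? Suppose $x\in B_s$ and $\nu((Z_n)_x)<1/5$. We show that $x{\restriction}S^n$ is tied to some edge. Write $Y=(Y_\xi)_x$ for $\xi\in C_n$.

Consider a sign with $\nu(\pm Y)\ge1$. By 2.2, some $s$-colony contains decisive coordinates of $\pm(Y_{\xi_l})_x$ for two different $l$. By (ii), its edge belongs to $E_n$. By (iii) and (iv), $\pm Y$ has a decisive coordinate in that colony.

One of $Y$ and $-Y$ has value at least $3$. Since it has a decisive coordinate, its complement has value at least $3-1/2$. So the previous paragraph applies to both signs.

If $u$ is decisive for $Y$ and $u'$ is decisive for $-Y$, then $\nu([u=i]\cap[u'=i'])<1$ for some $i,i'$. A cylinder on two coordinates has value at least $3/2$, so $u=u'$. Therefore $Y$ has exactly one decisive coordinate $(\zeta,s')$. We have $s\subseteq s'$ and $\zeta\in C_{e'}$ for some $e'\in E_n$.

By (iii), $e'$ and $s'$ are the same for all $\xi\in C_n$. As each $S_\xi$ is closed, the root $S^n$ supports $r_{e'}{\restriction}|s'|$. So $x{\restriction}S^n$ decides this string. The set $Y$ depends on $(\zeta,s')$, so by 3.2(1) the string is $s'$. Hence $x{\restriction}S^n$ is tied to $e'$.]

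Let $d=b\setminus\bigvee_nh(c_n)$. Then $\nu(d\wedge Z_n)\to0$, so 2.3 gives $\nu(d\wedge P_n)\to0$. Also $\nu(b\setminus\bigcup_sB_s)\le2^{-n}$. Put $d_0=d\setminus b_e$. Using (1), we get
$$\nu\Big(d_0\setminus\bigcup_{e'}P_{n,e'}\Big)\to0,\qquad\text{and}\qquad\nu(d_0\wedge P_{n,e'})\to0\ \text{ for each fixed }e'.\tag{2}$$

*Stage C: the second round of tests.* For each $j<\omega$ choose a special level $k$ with $t_k=\emptyset$ and $1/K_{k-1}<\theta\,2^{-j-2}$. By (2), choose $n_0<\dots<n_{L_k-1}$ in turn so large that each of
$$\eta_{n_l},\qquad\nu\Big(d_0\setminus\bigcup_{e'}P_{n_l,e'}\Big),\qquad\sum_{e'\in E_{n_0}\cup\dots\cup E_{n_{l-1}}}\nu(d_0\wedge P_{n_l,e'})$$
is less than $2^{-j}/L_k$. Let $P'_j$ be the union of the sets $\bigcap_lP_{n_l,e_l}$ over all sequences of pairwise distinct edges $e_l$. Then $\nu(d_0\setminus P'_j)\le2^{1-j}$.

Choose $\beta'_0<\beta'_1<\cdots<\lambda$, with $\beta'_j$ above the roots $S^{n_l}$ used for $j$. For each $j$, choose $\xi_l\in C_{n_l}$ with tails in successive subintervals of $[\beta'_j,\beta'_{j+1})$, again by recursion. Put
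$$c'_j=T_k\langle\mathbf z_{\xi_l}\rangle,\qquad Z'_j=T_k\langle Y_{\xi_l}\rangle .$$
By 3.2(3), $\sum_j\nu(c'_j)\le\theta/2$. Also $\nu(Z'_j\triangle h(c'_j))\le2^{-j}$.

Over a point of $P'_j$, the sections of the $Y_{\xi_l}$ have value at least $1$, and their decisive coordinates lie in distinct $\emptyset$-colonies. By 2.2, the corresponding section of $Z'_j$ has value at least $1/5$.

Let $d_1=d_0\setminus\bigvee_jh(c'_j)$. By 2.3, $\nu(d_1\wedge P'_j)\to0$. But also $\nu(d_1\setminus P'_j)\to0$, so $d_1=0$.

Finally let $c=\bigvee_nc_n\vee\bigvee_jc'_j$. Then $\nu(c)<\theta$. Since $h(-c)$ is disjoint from every $h(c_n)$ and every $h(c'_j)$, we have $h(-c)\setminus b_e\le d_1=0$. ∎

**Theorem 3.4.** *Let $a\ne0$, and let $f:\mathbf B(M){\restriction}a\to\mathbf B(M'){\restriction}b$ be a one-to-one homomorphism. Then some non-zero $b^*\le b$ forces, in $\mathbf B(M')$, that there is a homomorphism $\pi:M\to M'$ with*
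$$f(a\wedge\mathbf z_{\omega\alpha+n})\in\mathbf G\iff\mathbf z_{\omega\pi(\alpha)+n}\in\mathbf G\qquad(\alpha<\lambda,\ n<\omega),$$
*where $\mathbf G$ is the generic filter.*

*Proof.* Put $h(c)=f(a\wedge c)$ and $b^*=\bigwedge_eb_e$. By the ccc, $b^*=\bigwedge_{e\in X}b_e$ for some countable set $X$ of edges. By 3.3, choose $c_e$ for $e\in X$ with $h(-c_e)\le b_e$ and $\sum_{e\in X}\nu(c_e)<\nu(a)$. Then $a\setminus\bigvee_{e\in X}c_e$ is non-zero. Its image under $f$ is non-zero and lies below $b^*$. So $b^*\ne0$.

Let $b^*\in\mathbf G$, and define reals $\tilde v_\alpha$ by letting $\tilde v_\alpha(n)=1$ iff $h(\mathbf z_{\omega\alpha+n})\in\mathbf G$. Let $v'_\alpha$ be the generic reals of $\mathbf B(M')$. They are pairwise distinct by 3.2(2).

For each edge $e=(i,\alpha,\beta)$ of $M$ we have $b_e\in\mathbf G$. Hence there is an edge $(i,\alpha',\beta')$ of $M'$ with $\tilde v_\alpha=v'_{\alpha'}$ and $\tilde v_\beta=v'_{\beta'}$. Every $\alpha$ occurs in an edge, so the equation $\tilde v_\alpha=v'_{\pi(\alpha)}$ defines a function $\pi$, and $\pi$ is a homomorphism. ∎

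We now choose the index models. For each $\delta<\lambda$ of cofinality $\omega$, fix an increasing cofinal sequence $\rho_\delta:\omega\to\delta$. For $A\subseteq\lambda$, let $M_A$ have the relations
$$R_0={<},\qquad R_1=\{(\alpha,\alpha):\alpha\in A\},\qquad R_2=\{(\alpha,\alpha):\alpha\notin A\},$$
$$R_{n+3}=\{(\rho_\delta(n),\delta):\operatorname{cf}\delta=\omega\}.$$

**Claim 3.5.** *In a ccc extension, if $\pi:M_A\to M_{A'}$ is a homomorphism, then $\pi$ is the identity and $A=A'$.*

*Proof.* This is the argument of [VPH]. The map $\pi$ is strictly increasing, so $\pi(\alpha)\ge\alpha$ for all $\alpha$. Suppose $\pi(\alpha)>\alpha$, and let $\delta=\sup_j\pi^j(\alpha)$. Cofinalities are preserved, so $\delta<\lambda$ and $\delta$ has cofinality $\omega$ in the ground model. The map $\pi$ sends $\delta$ into $\delta$ and moves every ordinal in $[\alpha,\delta)$.

Now $\rho_{\pi(\delta)}(n)=\pi(\rho_\delta(n))<\delta$ for all $n$. So $\pi(\delta)=\delta$, and $\pi$ fixes every $\rho_\delta(n)$. This is a contradiction. Hence $\pi$ is the identity, and $R_1,R_2$ give $A=A'$. ∎

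*Proof of Theorem 0.1.* Let $\mathbf B_A=\mathbf B(M_A)$. Clause (a) is 3.2(4).

For (b), 3.4 and 3.5 give $A=A'$. We show next that
$$f(c)\wedge c\ne0\quad\text{whenever }0<c\le a.\tag{3}$$
Choose $c_n\in\mathbf B_0(M_A)$ with $\sum_n\nu(c_n\triangle c)<\nu(c)$, and put $c'=\bigwedge_nc_n$. Then $0<c'\le c$.

Apply 3.4 and 3.5 to the restriction of $f$ to $\mathbf B_A{\restriction}c'$. We get a non-zero $b^*\le f(c')$ such that
$$b^*\wedge f(c'\wedge y)=b^*\wedge y$$
for every generator $y=\mathbf z_\xi$, and hence for every $y\in\mathbf B_0(M_A)$. Taking $y=c_n$ gives $b^*\le c_n$ for all $n$. So $b^*\le c'\wedge f(c')$, which proves (3).

For $c\le a$, the element $c\setminus f(c)$ is disjoint from its image. By (3) it is $0$, so $c\le f(c)$. In particular $a\le b$. Since $f(c)$ is disjoint from $f(a\setminus c)\ge a\setminus c$, we get $f(c)\wedge a=c$.

For (c), the kernel of $h$ is principal. So there is a non-zero $a_0\le a$ such that $h$ is one-to-one below $a_0$ and $h(c)=h(c\wedge a_0)$. By (b), $A=A'$, $a_0\le b$, and $h(c)\wedge a_0=c\wedge a_0$.

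Suppose $b\ne a_0$. Apply the same argument to the complete homomorphism $c\mapsto h(c)\setminus a_0$ from $\mathbf B_A{\restriction}a_0$ to $\mathbf B_A{\restriction}(b\setminus a_0)$. It gives a non-zero element below both $a_0$ and $b\setminus a_0$, which is impossible. So $b=a_0$ and $h(c)=c\wedge b$. ∎

**Conclusion 3.6.** *For every regular uncountable $\lambda$ there is a ccc ${}^\omega\omega$-bounding forcing that adds $\lambda$ reals and whose extensions contain exactly one generic filter for it.*

*Proof.* Use $\mathbf B_A$. If $b\neq0$ forces that $\dot{\mathbf G}'$ is generic over the ground model, then $c\mapsto b\wedge\|c\in\dot{\mathbf G}'\|$ is a complete homomorphism. By 0.1(c), $b$ forces $\dot{\mathbf G}'=\mathbf G$. ∎

**Discussion 3.7.** Theorem 0.1 does not cover singular $\lambda$. The main use of regularity is in Stage A of 3.3, where it puts the tails in successive intervals. For singular $\lambda$ the tails may interleave, and one would need a version of 2.2 that allows this.
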